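\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.45cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\dbar}{\bar\partial}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\Lie}{\mathcal L}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\hh}{\mathfrak h}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\bf Sharp convergence of the Sasaki-Ricci flow to solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that if a compact Sasaki manifold carries a shrinking Sasaki-Ricci soliton, then the Sasaki-Ricci flow, pulled back along the soliton vector field, converges smoothly to a soliton from every initial metric in the class. The convergence is exponential, and we determine the optimal exponent. Nothing is assumed about the automorphism group, the regularity of the Reeb field, or the symmetries of the initial metric.
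\end{abstract}

\section{Introduction}

Sasaki-Einstein manifolds are the links of Ricci-flat K\"ahler cones, and as such they appear both in string theory and in the study of singular K\"ahler metrics. Smoczyk, Wang and Zhang \cite{SWZ} proposed to find them by means of the Sasaki-Ricci flow, which evolves the transverse metric by the K\"ahler-Ricci flow. The flow does not move the Reeb field, and for a given Reeb field the Futaki invariant may rule out an Einstein metric. The natural candidates for limits are therefore the Sasaki-Ricci solitons of Futaki, Ono and Wang \cite{FOW}. This paper concerns the question of whether the flow finds such a soliton whenever there is one, and how quickly.

On a Fano manifold much is known. Following Perelman, Tian and Zhu \cite{TZ1}, \cite{TZ2} proved convergence when a K\"ahler-Einstein metric exists. When there is a soliton with vector field $X$, exponential convergence is known for initial metrics invariant under $JX$; see \cite{TZ1}, \cite{TZZZ}, \cite{GPS}. The same symmetry is assumed for the exponential estimates in the local stability theorems of \cite{Zhu}, \cite{Zheng}. Dervan and Sz\'ekelyhidi \cite{DS} obtained convergence modulo automorphisms for all initial metrics. Their statement contains no rate, and their proof rests on the solution of the Hamilton-Tian conjecture and the algebraic description of the limit \cite{CW}, \cite{CSW}.

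In the Sasaki case, Perelman's estimates were established by Collins \cite{C1} and He \cite{He1}, and criteria for convergence were given in \cite{C2}. Collins and Jacob \cite{CJ} then proved exponential convergence when a Sasaki-Einstein metric exists and the identity component of the automorphism group of the transverse holomorphic structure is trivial. Convergence to solitons has been studied under positivity assumptions on the curvature \cite{He1}, \cite{HS}, \cite{WZ}, and by Cheeger-Gromov methods in dimension at most seven \cite{CCHLW}, \cite{CHLW}. We know of no analogue of \cite{CW}, \cite{CSW} for general Sasaki manifolds, so the argument of \cite{DS} is not available.

Let $(S,\xi,\eta,g)$ be a compact connected Sasaki manifold of dimension $2n+1$, with transverse K\"ahler form $\omega=\frac12d\eta$. We suppose that
\[
\Ric(\omega)-\kappa\omega=\ddb h
\]
for a constant $\kappa>0$ and a basic function $h$. Each basic potential $\phi$ with $\omega+\ddb\phi>0$ defines a Sasaki metric $g_\phi$, and we call the set of these metrics the \emph{class} of $g$. The Sasaki-Ricci flow is the flow $\partial_tg^T=\kappa g^T-\Ric^T$ in this class. The metric $g$ is a \emph{Sasaki-Ricci soliton} if $X=\frac12\operatorname{grad}h$ is transversely holomorphic, in which case $\Ric^T=\kappa g^T+\Lie_Xg^T$. Let $\Delta$ be one half of the Riemannian Laplacian of $g$, and put
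\[
\gamma=\min\{\lambda-\kappa:\ \lambda>\kappa\text{ is an eigenvalue of }-(\Delta+X)\text{ on basic functions}\}>0 .
\]
Our main result is the following.

\begin{Theorem}\label{main}
Suppose that $(S,\xi,\eta,g)$ is a Sasaki-Ricci soliton with vector field $X$. Let $g(t)$ be the Sasaki-Ricci flow starting from any metric in the class of $g$. Then there is a soliton $g_\infty$ in this class, isometric to $g$ and satisfying $\Ric^T(g_\infty)=\kappa g_\infty^T+\Lie_Xg_\infty^T$, such that
\[
\|\exp(tX)^*g(t)-g_\infty\|_{C^k(S,g)}\le C_k\,e^{-\gamma t}\qquad\text{for all }k\in\mathbb N,\ t\ge0 .
\]
The exponent is optimal: there are initial metrics, and $c>0$, for which the left hand side with $k=0$ is at least $c\,e^{-\gamma t}$ for all large $t$.
\end{Theorem}

We single out three special cases.

\begin{corollary}\label{cor}
\begin{enumerate}
\item[i)] If the class contains a Sasaki-Einstein metric, then from every initial metric the Sasaki-Ricci flow itself converges to a Sasaki-Einstein metric at the rate $e^{-\gamma t}$, whatever the automorphism group may be.
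\item[ii)] If $(S,\xi,\eta,g)$ is toric, then from every initial metric in the class, toric or not, the flow converges exponentially fast to a soliton after pulling back by a fixed one-parameter group.
\item[iii)] Theorem \ref{main} holds for the K\"ahler-Ricci flow on a Fano manifold $M$ with a K\"ahler-Ricci soliton, for every initial metric in $2\pi c_1(M)$.
\end{enumerate}
\end{corollary}

Part {\it i}) removes the hypothesis on automorphisms from \cite{CJ}. Part {\it iii}) strengthens the convergence theorem of \cite{DS}: it gives the optimal exponential rate, and it replaces the unspecified automorphisms by one group $\exp(tX)$ which works for all initial metrics.

The proof in \cite{CJ} is based on a Moser-Trudinger inequality. The corresponding inequalities for solitons concern $JX$-invariant potentials, so we take another route. Let $h_\phi$ be the transverse Ricci potential of $g_\phi$, normalized by $\int_Se^{h_\phi}d\mu_\phi=1$, where $d\mu_\phi$ is the volume form scaled to have mass one. Consider
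\[
H(\phi)=\int_Sh_\phi\,e^{h_\phi}\,d\mu_\phi .
\]
Our main tool is the following inequality, which does not require a soliton to exist.

\begin{Theorem}\label{comparison}
Let $g_{\phi(t)}$ be the Sasaki-Ricci flow with initial potential $\phi_0$. For every potential $\psi$ and every $T>0$,
\[
\int_0^TH(\phi(t))\,dt\le T\,H(\psi)+\osc(\phi_0-\psi).
\]
Consequently $H(\phi(t))\le H(\psi)+t^{-1}\osc(\phi_0-\psi)$, and $H(\phi(t))$ decreases to $\inf H$.
\end{Theorem}

On Fano manifolds the limit $H\to\inf H$ is due to \cite{DS}; see also Hisamoto \cite{Hi}, who works with a geodesic ray asymptotic to the flow. Our proof uses geodesic segments of finite length. It combines He's lower bound for $H$ \cite{He2}, which comes from Jensen's inequality and Berndtsson's convexity theorem \cite{Be}, with a form of Lempert's principle of least action \cite{Le}. We then deduce Theorem \ref{main} by deforming the initial metric to the soliton, a strategy due to Tian and Zhu \cite{TZ2} and used again in \cite{TZZZ}. We need neither Gromov-Hausdorff limits nor a uniqueness theorem for solitons.

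Section 2 fixes notation and collects facts about holomorphic vector fields and functionals. In Section 3 we prove Theorem \ref{comparison}, a regularity estimate and a local stability result, and from these we obtain Theorem \ref{main}.

\section{Preliminaries}

General background on Sasaki manifolds can be found in \cite{BG}, \cite{FOW}. Replacing $(\xi,\eta,\phi,t)$ by $(\kappa^{-1}\xi,\kappa\eta,\kappa\phi,\kappa t)$ divides $X$ and $\gamma$ by $\kappa$ and leaves the statements of both theorems unchanged. \emph{From now on $\kappa=1$.} The reference metric $g$ is not assumed to be a soliton unless we say so.

We use foliation charts $(x,z^1,\dots,z^n)$ with $\xi=\partial_x$, in which basic functions are functions of $z$ and $\omega=ig_{j\bar k}dz^j\wedge d\bar z^k$. The symbols $\partial,\dbar$ denote the basic operators, and $d^c=\frac i2(\dbar-\partial)$. Set
\[
P=\{\phi\in C_B^\infty(S,\mathbb R):\ \omega_\phi:=\omega+\ddb\phi>0\}.
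\]
To $\phi\in P$ we associate
\[
\eta_\phi=\eta+2d^c\phi,\qquad g_\phi=g^T_\phi+\eta_\phi\otimes\eta_\phi,\qquad d\mu_\phi=\frac{\omega_\phi^n\wedge\eta}{\int_S\omega^n\wedge\eta}.
\]
All three are determined by $\omega_\phi$. We drop the subscript when $\phi=0$. For real basic functions we write $\Delta_\phi a=g_\phi^{j\bar k}a_{j\bar k}$ and $\langle\nabla a,\nabla b\rangle_\phi=\re(g_\phi^{j\bar k}a_jb_{\bar k})$, so that
\[
\int_Sa\,\Delta_\phi b\,d\mu_\phi=-\int_S\langle\nabla a,\nabla b\rangle_\phi\,d\mu_\phi .
\]
The Ricci potential is defined by $\Ric(\omega_\phi)-\omega_\phi=\ddb h_\phi$ and the requirement that $d\nu_\phi:=e^{h_\phi}d\mu_\phi$ have mass one. Explicitly,
\begin{equation}\label{hphi}
h_\phi=h-\log\frac{\omega_\phi^n}{\omega^n}-\phi+L(\phi),\qquad L(\phi):=-\log\int_Se^{-\phi}d\nu ,
\end{equation}
and $d\nu_\phi=e^{L(\phi)-\phi}d\nu$.

By \cite{SWZ}, the flow $\partial_t\omega(t)=\omega(t)-\Ric(\omega(t))$ has a unique smooth solution $\omega(t)=\omega_{\phi(t)}$, $t\in[0,\infty)$, for each initial potential in $P$. After adding a function of $t$ to the potentials, it reads
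\begin{equation}\label{flow}
\dot\phi=-h_\phi .
\end{equation}

The linear theory which we need reduces to the usual one. Indeed, for a basic function $a$, the tensor $a_{j\bar k}$ is the $(1,1)$ part of the Riemannian Hessian on $\ker\eta$. Using this Hessian and adding the term $\xi^2$, each transversely elliptic operator below extends to an elliptic operator on all functions which commutes with the Reeb flow. Schauder estimates and spectral theory apply to the extension. When the solution of an initial or boundary value problem is unique, it is basic as soon as the data are.

\subsection{Transversely holomorphic vector fields}

For a complex basic function $f$ let $Z_f=g^{j\bar k}f_{\bar k}\partial_j$, so that $\iota_{Z_f}\omega=i\dbar f$. We lift $Z_f$ to a section of $\ker\eta\otimes\mathbb C$. Define
\[
Df=-\Delta f-Z_fh,\qquad \bar Df=\overline{D\bar f}=-\Delta f-Z_hf .
\]
Both operators are self-adjoint on $L^2_B(d\nu)$, and $\int_SDf\,\bar f\,d\nu=\int_S|\dbar f|^2d\nu$. The Bochner identity
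\[
\int_S|Df|^2d\nu=\int_S\big(|\dbar Z_f|^2+|\dbar f|^2\big)\,d\nu
\]
gives the transverse form of Futaki's eigenvalue estimate; see \cite[Theorem 5.1]{FOW} and the appendix of \cite{C1}.

\begin{prop}\label{poincare}
On basic functions of $\nu$-mean zero we have $D\ge1$ and $\bar D\ge 1$. The finite dimensional space $\hh=\ker(D-1)$ consists of those $f$ of mean zero for which $Z_f$ is transversely holomorphic. In particular, for real basic $f$,
\[
\int_Sf^2d\nu-\Big(\int_Sf\,d\nu\Big)^2\le\int_S|\nabla f|^2d\nu,
\]
with equality exactly when $Z_f$ is transversely holomorphic. The same holds with any $\omega_\phi$ in place of $\omega$.
\end{prop}

For $f\in\hh$ put $Y_f=\re Z_f+(\im f)\xi$. The flow of $Y_f$ preserves $\xi$ and the transverse holomorphic structure, and $\Lie_{Y_f}\eta=2d^c\re f$. Hence
\begin{equation}\label{action}
\exp(Y_f)^*\eta_\phi=\eta_{\tilde\phi},\qquad\tilde\phi=\phi\circ\exp(Y_f)+\int_0^1\re f\circ\exp(sY_f)\,ds .
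\end{equation}
Let $G$ be the group generated by the diffeomorphisms $\exp(Y_f)$, $f\in\hh$. It acts on the class of $g$, preserves $H$, and takes solutions of the flow to solutions. Note that two vector fields which commute with $\xi$ and agree modulo $\xi$ have the same Lie derivative on basic forms. Their flows therefore act in the same way on such forms.

If $\omega_\chi$ is a soliton, then the flow starting at $\omega_\chi$ stays in the $G$-orbit of $\omega_\chi$. To see this, let $Z$ be the transversely holomorphic field with $\iota_Z\omega_\chi=i\dbar h_\chi$. Then $\iota_Z\omega=i\dbar(h_\chi-Z\chi)$, so $Z=Z_f$ for some $f\in\hh$, and the flow is $\exp(-tY_f)^*\omega_\chi$.

When $\omega$ itself is a soliton we have $X=\re Z_h$, and we write $\rho_t=\exp(tX)\in G$. Let $G_X\subset G$ be the subgroup of elements whose action on basic forms commutes with every $\rho_t^*$. The next lemma is a version of the decomposition theorem of Tian and Zhu \cite{TZ0}, which was extended to Sasaki manifolds in \cite{Pe}.

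\begin{Lemma}\label{conj}
Suppose that $\omega$ is a soliton.
\begin{enumerate}
\item[i)] If $f\in\hh$ is real, then $\exp(Y_f)\in G_X$.
\item[ii)] For each $\sigma\in G$ there are $\sigma_t\in G$, converging smoothly as $t\to\infty$ to an element of $G_X$, such that $\rho_t^*\sigma^*=\sigma_t^*\rho_t^*$ on basic forms.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $f\in\hh$. We compute modulo $\xi$. Since $Z_h$ and $Z_f$ are holomorphic,
\[
\iota_{[Z_h,Z_f]}\omega=i\dbar(Z_hf-Z_fh)=i\dbar(Df-\bar Df)=-i\dbar\big((\bar D-1)f\big).
\]
The bracket is holomorphic, so $\bar D-1$ preserves $\hh$, and $[X,Y_f]\equiv-\frac12Y_{(\bar D-1)f}$. Thus $\exp(Y_f)\in G_X$ whenever $\bar Df=f$. This holds for real $f\in\hh$, which proves {\it i}).

Integrating the bracket relation gives $\rho_t^*Y_f\equiv Y_{f_t}$ with $f_t=e^{-t(\bar D-1)/2}f$. As $\bar D-1$ is self-adjoint and nonnegative on $\hh$, $f_t$ converges to some $f_\infty\in\hh$ with $\bar Df_\infty=f_\infty$. So {\it ii}) holds for $\sigma=\exp(Y_f)$, with $\sigma_t=\exp(Y_{f_t})$. Every element of $G$ is a finite product of such maps, and {\it ii}) passes to products.
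\end{proof}

\subsection{Functionals and approximate geodesics}

The functional $H(\phi)=\int_Sh_\phi\,d\nu_\phi$ goes back to Ding and Tian; see \cite{He2}, \cite{DS} for its history and its monotonicity in the K\"ahler case. It depends only on $\omega_\phi$, so we also write $H(\omega_\phi)$, and it is nonnegative by Jensen's inequality. The variation of $L$ is $\delta L=\int_S\delta\phi\,d\nu_\phi$. Along \eqref{flow}, formula \eqref{hphi} therefore gives
\begin{equation}\label{evol}
\frac{d}{dt}L(\phi)=-H,\qquad\partial_th_\phi=\Delta_\phi h_\phi+h_\phi-H,\qquad\partial_t\,d\nu_\phi=(h_\phi-H)\,d\nu_\phi .
\end{equation}
It follows that
\begin{equation}\label{mono}
\frac{dH}{dt}=\int_S(h_\phi-H)^2d\nu_\phi-\int_S|\nabla h_\phi|_\phi^2\,d\nu_\phi\le0 .
\end{equation}
By Proposition \ref{poincare}, equality holds exactly when $\omega_\phi$ is a soliton.

For a path $u(s)$ in $P$ we denote $s$-derivatives by primes. We use the following existence theorem of Guan and Zhang.

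\begin{Theorem}[\cite{GZ}, Theorem 1 and Proposition 2]\label{GZ}
Given $u_0,u_1\in P$ and $0<\epsilon\le1$, there is a unique path $u(s)\in P$ from $u_0$ to $u_1$, smooth on $S\times[0,1]$, such that
\begin{equation}\label{geod}
\big(u''-|\nabla u'|_u^2\big)\,d\mu_u=\epsilon\,d\mu .
\end{equation}
\end{Theorem}

We call $u$ the $\epsilon$-geodesic from $u_0$ to $u_1$. Along it $L$ is convex, as in \cite{Be}, because Proposition \ref{poincare} gives
\begin{equation}\label{convex}
\frac{d^2}{ds^2}L(u)=\int_S\big(u''-(u')^2\big)d\nu_u+\Big(\int_Su'd\nu_u\Big)^2\ge\int_S\big(u''-|\nabla u'|_u^2\big)d\nu_u\ge0 .
\end{equation}

\section{Convergence of the flow}

\subsection{The limit of the $H$-functional}

Fix $T>0$, a solution $\phi(t)$ of \eqref{flow} with $\phi(0)=\phi_0$, and $\psi\in P$. In proving Theorem \ref{comparison} we may add a constant to $\psi$, so we assume $\min_S(\phi_0-\psi)=0$. For $t\in[0,T]$ let $s\mapsto u(s,t)$ be the $\epsilon$-geodesic from $\psi$ to $\phi(t)$.

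\begin{Lemma}\label{bounds}
The function $u$ is smooth on $S\times[0,1]\times[0,T]$. There is a constant $C$, independent of $\epsilon$, such that
\[
|u'|+|\partial_tu|\le C,\qquad u'(s,0)\ge-C\epsilon .
\]
\end{Lemma}

\begin{proof}
In a foliation chart, \eqref{geod} says that the Hermitian matrix
\[
M(u)=\begin{pmatrix}g_{j\bar k}+u_{j\bar k}&u'_j\\ u'_{\bar k}&u''\end{pmatrix}
\]
is positive with $\det M(u)=\epsilon\det(g_{j\bar k})$. The linearized operator is elliptic in $(z,s)$ and has no term of order zero. Its Dirichlet problem is thus uniquely solvable in basic H\"older spaces. The implicit function theorem and the uniqueness in Theorem \ref{GZ} give smoothness in $t$. Moreover $\partial_tu$ solves the linearized equation with boundary values $0$ and $\dot\phi(t)$, so $|\partial_tu|\le\sup|\dot\phi(t)|$ by the maximum principle.

Suppose that $v$ is basic, $M(v)>0$, $\det M(v)>\epsilon\det(g_{j\bar k})$, and $v\le u$ at $s=0,1$. Then $v\le u$ everywhere, since at an interior maximum of $v-u$ we would have $M(v)\le M(u)$. For a large $K$ independent of $\epsilon$ and $t$, this applies to
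\[
v=(1-s)\psi+s\phi(t)-Ks(1-s).
\]
We get a lower bound for $u'(0,t)$ and an upper bound for $u'(1,t)$. Since $u''>0$, this bounds $|u'|$. At $t=0$ we have $\psi\le\phi_0$, so we may also take $v=\psi-K\epsilon s(1-s)$. Hence $u'(s,0)\ge u'(0,0)\ge-K\epsilon$.
\end{proof}

Along the flow, $\int_Se^{-\dot\phi}d\mu_\phi=1$. This integral is a convex function of the velocity, so the principle of least action \cite{Le} suggests that it is at most $1$ along the geodesic joining the same points in the same time. We prove what we need by a first variation argument, modelled on Chen's proof of the triangle inequality \cite{Ch}.

\begin{proof}[Proof of Theorem \ref{comparison}]
Fix $\delta>0$ and set
\[
\tau=t+\delta,\qquad p=\frac{u'}{\tau},\qquad y=\partial_tu,\qquad W(t)=\tau\int_0^1\!\!\int_Se^{-p}\,d\mu_u\,ds .
\]
By Lemma \ref{bounds}, $p$ and $y$ are bounded independently of $\epsilon$. The terms $O(\epsilon)$ below are uniform in $s$ and $t$, but may depend on $\delta$ and $T$.

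For a basic function $F$ depending on $s$, let $\nabla_sF=F'-\langle\nabla u',\nabla F\rangle_u$. This operator is a derivation. Integration by parts and \eqref{geod} give
\[
\frac{\partial}{\partial s}\int_SF\,d\mu_u=\int_S\nabla_sF\,d\mu_u,\qquad(\nabla_sp)\,d\mu_u=\frac\epsilon\tau\,d\mu .
\]
Therefore
\begin{equation}\label{conserve}
\frac{\partial}{\partial s}\int_Se^{-p}d\mu_u=O(\epsilon),\qquad\frac{\partial}{\partial s}\int_S(1+p)e^{-p}d\mu_u=O(\epsilon),
\end{equation}
and
\begin{equation}\label{jacobi}
\frac{\partial}{\partial s}\int_Sy\,e^{-p}d\mu_u=\int_Se^{-p}\,\nabla_sy\,d\mu_u+O(\epsilon).
\end{equation}
We now differentiate $W$, using $\tau\partial_tp=y'-p$ and $\partial_td\mu_u=\Delta_uy\,d\mu_u$:
\begin{align*}
\frac{dW}{dt}&=\int_0^1\!\!\int_Se^{-p}\big(1+p-y'+\tau\Delta_uy\big)\,d\mu_u\,ds\\
&=\int_0^1\!\!\int_Se^{-p}\big(1+p-\nabla_sy\big)\,d\mu_u\,ds\\
&=\int_Se^{-p}\big(1+p-\dot\phi\big)\,d\mu_{\phi(t)}\Big|_{s=1}+O(\epsilon).
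\end{align*}
The last line follows from \eqref{conserve} and \eqref{jacobi}, since $y=0$ at $s=0$ and $y=\dot\phi$ at $s=1$. The inequality $1+p-\dot\phi\le e^{p-\dot\phi}$ now yields
\[
\frac{dW}{dt}\le\int_Se^{-\dot\phi}d\mu_{\phi(t)}+O(\epsilon)=1+O(\epsilon).
\]
By Lemma \ref{bounds}, $W(0)\le\delta+O(\epsilon)$. Thus $W(T)\le T+\delta+O(\epsilon)$. By \eqref{conserve}, the function $p_0=p(0,T)$ then satisfies $\int_Se^{-p_0}d\mu_\psi\le1+O(\epsilon)$. Jensen's inequality for $\nu_\psi$ gives
\[
\int_S(-p_0-h_\psi)\,d\nu_\psi\le\log\int_Se^{-p_0}d\mu_\psi\le O(\epsilon).
\]
Combining this with the convexity \eqref{convex}, we find
\[
L(\psi)-L(\phi(T))\le-\int_Su'(0,T)\,d\nu_\psi\le(T+\delta)H(\psi)+O(\epsilon).
\]
Let $\epsilon\to0$ and then $\delta\to0$. By \eqref{evol},
\[
\int_0^TH(\phi(t))\,dt=L(\phi_0)-L(\phi(T))\le TH(\psi)+L(\phi_0)-L(\psi).
\]
Finally $L(\phi_0)-L(\psi)\le\max_S(\phi_0-\psi)=\osc(\phi_0-\psi)$. The remaining assertions follow from \eqref{mono}.
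\end{proof}

\subsection{A regularity estimate}

Our next aim is to show that a bound for the metric at a \emph{single} time controls all of its derivatives at that time. We start with Perelman's maximum principle estimates for the Ricci potential \cite{ST}, \cite{C1}, \cite{He1}. We give the proof because we need constants which are uniform over a family of initial metrics. In this subsection $\Delta$, $\nabla$ and pointwise norms refer to $\omega(t)$, and $\Box=\partial_t-\Delta$.

\begin{Lemma}\label{harnack}
Let $\phi(t)$ solve \eqref{flow}, and suppose that
\begin{equation}\label{initial}
|h_\phi|+|\nabla h_\phi|^2+|\Delta h_\phi|\le\Lambda\qquad\text{at }t=0 .
\end{equation}
Then there are constants $B,C$, depending only on $n$ and $\Lambda$, such that $w=B-h_{\phi(t)}$ satisfies $w\ge1$ and $|\partial_tw|\le Cw$ for all $t\ge0$.
\end{Lemma}

\begin{proof}
Let $v=-h_\phi$. Then $\partial_tg_{j\bar k}=v_{j\bar k}$, and \eqref{evol} with the Bochner formula gives
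\[
\Box v=v+H,\qquad\Box\Delta v=\Delta v-|\nabla\bar\nabla v|^2,\qquad\Box|\nabla v|^2=|\nabla v|^2-|\nabla\nabla v|^2-|\nabla\bar\nabla v|^2 .
\]
As $|\nabla\bar\nabla v|^2\ge(\Delta v)^2/n$, the maximum principle shows that $\Delta v\le\max(n,\Lambda)$. Also $0\le H\le\Lambda$ by \eqref{mono}. Hence $\partial_tv\le v+C_1$, where $C_1=\max(n,\Lambda)+\Lambda$.

Suppose that at some time $v+C_1\le-a<0$ on a nonempty open set $U$. This inequality then persists, so by \eqref{evol} we have $\partial_td\nu_\phi\ge a\,d\nu_\phi$ on $U$ at all later times. That is impossible for probability measures. Thus $v\ge-C_1$, and we take $B=C_1+1$.

We have $\Box w=w-b$ with $b=B-H\in[0,B]$. If a function $F$ satisfies $\Box F=F-R$, then $q=F/w$ satisfies
\[
w\,\Box q-2\langle\nabla w,\nabla q\rangle=bq-R .
\]
So $R\le Bq$ at any positive maximum of $q$ on $S\times[0,T]$ which occurs at a positive time.

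First take $q_1=|\nabla w|^2/w$, for which $R=|\nabla\nabla w|^2+|\nabla\bar\nabla w|^2$. At such a maximum $\nabla|\nabla w|^2=q_1\nabla w$, so $q_1\le|\nabla\nabla w|+|\nabla\bar\nabla w|$. Then $q_1^2\le2R\le2Bq_1$. Since $q_1\le\Lambda$ initially, $q_1\le2B$ everywhere.

Next take $q_2=(2|\nabla w|^2-\Delta w)/w$, for which $R\ge|\nabla\bar\nabla w|^2\ge(\Delta w)^2/n$. Where $q_2>4B$ we have $-\Delta w=w(q_2-2q_1)\ge q_2-4B$. At such a maximum, then, $(q_2-4B)^2\le nBq_2$. Hence $q_2\le C$ and $-\Delta w\le Cw$. Together with the upper bound for $\Delta w$ and the equation $\partial_tw=\Delta w+w-b$, this proves the lemma.
\end{proof}

\begin{prop}\label{regularity}
Let $\omega(t)$ be a Sasaki-Ricci flow satisfying \eqref{initial}. Suppose that for some $t_0\ge1$ and $\sigma\in G$,
\[
\Lambda^{-1}\omega\le\sigma^*\omega(t_0)\le\Lambda\omega .
\]
Write $\sigma^*\omega(t_0)=\omega_\chi$ with $\int_S\chi\,d\nu=0$. Then $\|\chi\|_{C^k}\le C_k$ for every $k$, where $C_k$ depends only on $k$, $\Lambda$ and the reference structure.
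\end{prop}

\begin{proof}
Condition \eqref{initial} is unchanged when the flow is pulled back by $\sigma$, so we may assume that $\sigma$ is the identity. Since $\tr_\omega\ddb\chi$ is bounded, Green's formula bounds $|\chi|$. Then \eqref{hphi} bounds $|h_\chi|$. Integrating the estimate of Lemma \ref{harnack} backwards in time, we bound the Ricci potential on all of $[t_0-1,t_0]$. Choose the solution of \eqref{flow} with $\phi(t_0)=\chi$. Using \eqref{hphi} again,
\[
|\phi|+|\dot\phi|+\Big|\log\frac{\omega_\phi^n}{\omega^n}\Big|\le C\qquad\text{on }S\times[t_0-1,t_0].
\]
In particular $\tr_\omega\omega_\phi\le C(\tr_{\omega_\phi}\omega)^{n-1}$ there.

We now use a time-weighted second order estimate, in the manner of \cite{SzT}. The parabolic Aubin-Yau inequality, which is a local computation, reads
\[
\Box\log\tr_\omega\omega_\phi\le C_0\tr_{\omega_\phi}\omega+1,
\]
with $C_0\geq0$ depending on the transverse curvature of $\omega$. Also $\Box\phi=\dot\phi-n+\tr_{\omega_\phi}\omega$. So the function $Q=(t-t_0+1)\log\tr_\omega\omega_\phi-(C_0+2)\phi$ satisfies
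\[
\Box Q\le\log\tr_\omega\omega_\phi-2\tr_{\omega_\phi}\omega+C\le C'-\tr_{\omega_\phi}\omega .
\]
It is bounded at $t=t_0-1$. At a later maximum $\tr_{\omega_\phi}\omega\le C'$, which again bounds $Q$ from above. With the bound on the volume form, this gives $C^{-1}\omega\le\omega(t)\le C\omega$ on $[t_0-\frac12,t_0]$.

In a foliation chart $\omega(t)$ is, after rescaling, a K\"ahler-Ricci flow on a ball in $\mathbb C^n$. By the interior estimates of Sherman and Weinkove \cite{ShW}, if such a flow is uniformly equivalent to a fixed K\"ahler metric, then all its derivatives are bounded on a smaller ball, away from the initial time. This bounds $\omega_\chi$ in every $C^k$, and elliptic regularity bounds $\chi$.
\end{proof}

\subsection{The flow near a soliton}

In this subsection and the next, $\omega$ is a soliton. Fix $\alpha\in(0,1)$, and let $E$ be the space of real basic $C^{2,\alpha}$ functions of $\nu$-mean zero, with norm $\|\cdot\|$. We identify a form $\omega_\phi$ with its potential in $E\cap P$. By \eqref{action}, each element of $G$ then acts by an affine homeomorphism of $E$.

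Define the modified flow by $\Psi_t(\omega(0))=\rho_t^*\omega(t)$. It is a semigroup which fixes $\omega$ and commutes with $G_X$. Since $\Lie_X\omega_\phi=\ddb(h+X\phi)$, we obtain $\Psi_t\phi_0$ by solving
\begin{equation}\label{modified}
\dot\phi=\log\frac{\omega_\phi^n}{\omega^n}+X\phi+\phi,\qquad\phi(0)=\phi_0,
\end{equation}
and subtracting the $\nu$-mean. The linearization at $0$ is $\dot\phi=-\A\phi$, where
\[
\A=-(\Delta+X+1)=\tfrac12(D+\bar D)-1 .
\]
By Proposition \ref{poincare}, $\A$ is self-adjoint and nonnegative on functions of mean zero, and its kernel $N$ is the space of real elements of $\hh$. Its first positive eigenvalue is $\gamma$. Let $\gamma_2>\gamma$ be the next one, and fix $\gamma'$ with $\gamma<\gamma'<\min(2\gamma,\gamma_2)$. We have an $L^2(d\nu)$-orthogonal splitting
\[
E=N\oplus E_1\oplus E_2,\qquad E_1=\ker(\A-\gamma).
\]
The spectral theorem and parabolic smoothing give $\|e^{-t\A}v\|\le Ce^{-\gamma_2t}\|v\|$ for $v\in E_2$.

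\begin{Lemma}\label{dependence}
Let $\phi_0\in E\cap P$ and $T>0$. The map $\phi\mapsto(\Psi_t\phi)_{0\le t\le T}$ extends to a smooth map from a neighborhood of $\phi_0$ in $E$ to $C^{2+\alpha,1+\alpha/2}(S\times[0,T])$. Near $0$ we have $\Psi_t\phi=e^{-t\A}\phi+O(\|\phi\|^2)$ in $E$, uniformly for $t\in[0,T]$.
\end{Lemma}

\begin{proof}
Equation \eqref{modified} has a smooth solution on $[0,T]$ with initial value $\phi_0$. The linearization along it is $y\mapsto(\dot y-\Delta_{\phi(t)}y-Xy-y,\ y(0))$. By Schauder theory this is an isomorphism $C_B^{2+\alpha,1+\alpha/2}\to C_B^{\alpha,\alpha/2}\times C_B^{2,\alpha}$. The lemma follows from the inverse function theorem and Taylor's formula, since solutions of \eqref{modified} in this class are unique by the maximum principle.
\end{proof}

The first part of the next proposition is an instance of linearized stability for a manifold of equilibria; compare \cite{PSZ}.

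\begin{prop}\label{local}
\begin{enumerate}
\item[i)] There is $\delta_0>0$ such that if $\phi\in E\cap P$ and $\|\phi\|<\delta_0$, then $\Psi_t\phi$ converges exponentially fast in $E$ to the potential of $\sigma^*\omega$ for some $\sigma\in G_X$.
\item[ii)] If $\phi\in E\cap P$ and $\Psi_t\phi\to0$ in $E$, then $\|\Psi_t\phi\|_{C^k}\le C_ke^{-\gamma t}$ for all $k$. Moreover, there is $\zeta\in E_1$ with $\Psi_t\phi=e^{-\gamma t}\zeta+O(e^{-\gamma't})$ in $E$.
\item[iii)] There is $\phi$ as in ii) for which $\zeta\ne0$.
\end{enumerate}
\end{prop}

\begin{proof}
For $f\in N$ let $e(f)\in E$ be the potential of $\exp(Y_f)^*\omega$. By Lemma \ref{conj}, $e(f)$ is fixed by $\Psi_t$. By \eqref{action}, the map $e$ is smooth and $e(f)=f+O(\|f\|^2)$. Hence $(f,v)\mapsto e(f)+v$, with $f\in N$ and $v=v^1+v^2\in E_1\oplus E_2$, is a smooth system of coordinates near $0\in E$. Write $|v|=\max(\|v^1\|,\|v^2\|)$.

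Choose $T$ so large that, with $a=e^{-\gamma T}$,
\[
a\le\tfrac14,\qquad e^{-\gamma'T}\le\tfrac a2,\qquad\|e^{-T\A}v^2\|\le\tfrac a4\|v^2\|\quad\text{for }v^2\in E_2 .
\]
In our coordinates,
\[
\Psi_T(f,v)=\big(f+R_0(f,v),\ e^{-T\A}v+R_1(f,v)\big).
\]
By Lemma \ref{dependence} the remainders are smooth with zero derivative at the origin. They also vanish when $v=0$. So there is $r_0>0$ such that
\begin{equation}\label{remainder}
\|R_0(f,v)\|+|R_1(f,v)|\le\tfrac a4|v|\qquad\text{when }\|f\|,|v|<r_0 .
\end{equation}
Let $(f_j,v_j)$ be the coordinates of $\Psi_{jT}\phi$, and assume $\|f_0\|,|v_0|<r_0/4$. By induction,
\[
|v_{j+1}|\le\tfrac12|v_j|,\qquad\|f_{j+1}-f_j\|\le|v_j|,\qquad\|f_j\|<\tfrac34r_0 .
\]
Thus $(f_j,v_j)$ converges geometrically to some $(f_\infty,0)$. For small $r_0$, the maps $\Psi_t$ with $0\le t\le T$ are uniformly Lipschitz on this neighborhood, and they fix $e(f_\infty)$. This proves {\it i}).

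For {\it ii}), put $\phi_j=\Psi_j\phi$. Applying {\it i}) from a late time, we have $\|\phi_j\|=O(e^{-\beta j})$ for some $\beta>0$. By Lemma \ref{dependence},
\[
\phi_{j+1}=e^{-\A}\phi_j+q_j,\qquad\|q_j\|=O(e^{-2\beta j}).
\]
The $N$-component of $\phi_j$ tends to zero. It therefore equals the $N$-component of $-\sum_{l\ge j}q_l$, which is $O(e^{-2\beta j})$. For the other components we use
\begin{equation}\label{duhamel}
\phi_j=e^{-j\A}\phi+\sum_{l<j}e^{-(j-1-l)\A}q_l .
\end{equation}
If $2\beta\ne\gamma$, it shows that they are $O(e^{-\min(2\beta,\gamma)j})$. We may decrease the initial $\beta$ so that no $2^m\beta$ equals $\gamma$, and then finitely many repetitions give $\beta=\gamma$.

Now $q_j=O(e^{-2\gamma j})$. By \eqref{duhamel}, the $E_1$-component of $e^{\gamma j}\phi_j$ converges to some $\zeta$ with error $O(e^{-\gamma j})$, and the $E_2$-component of $\phi_j$ is $O(e^{-\gamma'j})$. This is the expansion at integer times, and Lemma \ref{dependence} extends it to all $t$.

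To estimate higher derivatives, let $t$ be large and let $\hat\phi$ solve \eqref{modified} on $[t-1,t]$ with initial value $\Psi_{t-1}\phi$. By the proof of Lemma \ref{dependence}, its $C^{2+\alpha,1+\alpha/2}$ norm is at most $Ce^{-\gamma t}$. Differentiating the equation and applying interior Schauder estimates, we bound all its derivatives on $[t-\frac12,t]$, uniformly in $t$. But $\hat\phi$ also solves the linear homogeneous equation
\[
\partial_t\hat\phi=\Big(\int_0^1g_{s\hat\phi}^{j\bar k}\,ds\Big)\hat\phi_{j\bar k}+X\hat\phi+\hat\phi,
\]
whose coefficients are now under control. The linear interior estimates give $\|\hat\phi(t)\|_{C^k}\le C_ke^{-\gamma t}$, which completes {\it ii}).

For {\it iii}), start from a small nonzero $\phi\in E_1$, so that $f_0=0$ and $v_0^2=0$. If $\|v_j^2\|\le\|v_j^1\|$, then \eqref{remainder} gives
\[
\|v_{j+1}^1\|\ge\tfrac{3a}4\|v_j^1\|,\qquad\|v_{j+1}^2\|\le\tfrac a2\|v_j^1\| .
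\]
By induction these inequalities hold for all $j$. Hence $\|\Psi_{jT}\phi-e(f_\infty)\|\ge c(3a/4)^j$, which is not $O(e^{-\gamma'jT})$. Pulling back by $\exp(-Y_{f_\infty})\in G_X$, we get a solution which tends to $0$ and is not $O(e^{-\gamma't})$. For this solution $\zeta\ne0$.
\end{proof}

\subsection{Arbitrary initial metrics}

Let $\B$ be the set of forms $\omega'$ in the class such that $\Psi_t\omega'$ converges smoothly to $\sigma^*\omega$ for some $\sigma\in G_X$. We must show that $\B$ is the whole class. To measure the distance to the orbit of the soliton, put
\[
\dist(\omega_1,\omega_2)=\inf\{a\geq 0:\ e^{-a}\omega_1\le\omega_2\le e^a\omega_1\},\qquad r(\omega')=\inf_{\sigma\in G}\dist(\sigma^*\omega',\omega).
\]
Since $\dist$ is a $G$-invariant metric, $r$ is $G$-invariant and continuous for the $C^0$ topology on forms.

\begin{Lemma}\label{basin}
\begin{enumerate}
\item[i)] $\B$ contains every $\phi\in E\cap P$ with $\|\phi\|<\delta_0$, and it is $G$-invariant. If a solution of the flow, modified or not, meets $\B$, then its initial metric lies in $\B$.
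\item[ii)] $\B$ is open in $E\cap P$ for the norm of $E$.
\item[iii)] If $\omega'\in\B$ and $H(\omega')\le H(\omega)$, then $r(\omega')=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
If $\|\phi\|<\delta_0$, then $\Psi_t\phi$ converges in $E$ to some $\sigma^*\omega$ with $\sigma\in G_X$, by Proposition \ref{local} {\it i}). Part {\it ii}) of that proposition, applied after pulling back by $\sigma^{-1}$, shows that the convergence is smooth. For any $\sigma\in G$, Lemma \ref{conj} gives $\Psi_t(\sigma^*\omega')=\sigma_t^*\Psi_t\omega'$, where $\sigma_t$ converges smoothly to an element of $G_X$. So $\B$ is $G$-invariant. The last claim in {\it i}) follows from this and the semigroup property.

If $\omega'\in\B$, then for some $t$ and some $\sigma\in G_X$ the potential of $\sigma^*\Psi_t\omega'$ has norm less than $\delta_0$. By Lemma \ref{dependence} this remains true near $\omega'$. So {\it ii}) follows from {\it i}).

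For {\it iii}), note that along the flow starting at $\omega'$ we have $H\to H(\omega)$ and $r\to0$. Since $H$ is nonincreasing and $H(\omega')\le H(\omega)$, it is constant. By \eqref{mono}, $\omega'$ is a soliton. As observed in Section 2.1, the flow then stays in the $G$-orbit of $\omega'$. Thus $r$ is constant along it, and so $r(\omega')=0$.
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\phi_0\in E\cap P$. For $s\in[0,1]$ let $\omega^s(t)$ be the Sasaki-Ricci flow starting at $\omega_{s\phi_0}$. The set
\[
I=\{s\in[0,1]:\ \omega_{s\phi_0}\in\B\}
\]
contains $0$ and is open by Lemma \ref{basin}. We show that it is closed.

The flows $\omega^s(t)$ satisfy \eqref{initial} with a common constant $\Lambda$. Suppose that $t\ge1$, $\sigma\in G$, and $\dist(\sigma^*\omega^s(t),\omega)\le2\delta\le1$. Let $\chi\in E$ be the potential of $\sigma^*\omega^s(t)$. Proposition \ref{regularity} gives $\|\chi\|_{C^k}\le C_k$, and Green's formula gives $\|\chi\|_{C^0}\le C\delta$. The constants do not depend on $s,t,\sigma$ or $\delta$. By interpolation we can fix $\delta>0$ so that, in this situation,
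\begin{equation}\label{small}
\|\chi\|\le\delta_0/2\qquad\text{and}\qquad\|\chi\|_{C^k}\le C_k\ \text{ for all }k .
\end{equation}
In particular, by Lemma \ref{basin} {\it i}), if $r(\omega^s(t))\le\delta$ for some $t\ge1$, then $s\in I$.

Assume that $s_i\in I$ converge to $s_\infty\notin I$. Then $r(\omega^{s_\infty}(t))>\delta$ for all $t\ge1$. On the other hand $r(\omega^{s_i}(t))\to0$ as $t\to\infty$, so there is a first time $t_i\ge1$ at which $r(\omega^{s_i}(t_i))\le\delta$. By Lemma \ref{dependence}, $r(\omega^s(t))$ is continuous in $(s,t)$. Hence $t_i\to\infty$, and
\[
r(\omega^{s_i}(t_i))=\delta\qquad\text{for large }i .
\]
Choose $\sigma_i\in G$ with $\dist(\sigma_i^*\omega^{s_i}(t_i),\omega)\le2\delta$. By \eqref{small}, a subsequence of $\sigma_i^*\omega^{s_i}(t_i)$ converges smoothly to a transverse K\"ahler form $\omega'$ whose potential has norm at most $\delta_0/2$. Thus $\omega'\in\B$ and $r(\omega')=\delta$. However, Theorem \ref{comparison} with $\psi=0$ gives
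\[
H(\omega')=\lim_{i\to\infty}H(\omega^{s_i}(t_i))\le\lim_{i\to\infty}\Big(H(\omega)+\frac{\osc\phi_0}{t_i}\Big)=H(\omega).
\]
This contradicts Lemma \ref{basin} {\it iii}). Therefore $I=[0,1]$.

It follows that $\Psi_t\omega_{\phi_0}\to\sigma^*\omega$ for some $\sigma\in G_X$. Applying Proposition \ref{local} {\it ii}) to $(\sigma^{-1})^*\omega_{\phi_0}$, we see that the potentials $\Psi_t\phi_0$ converge at the rate $e^{-\gamma t}$ in every $C^k$. By \eqref{action}, $\rho_t^*g(t)$ is the Sasaki metric with potential $\Psi_t\phi_0$. So it converges at this rate to $g_\infty=\sigma^*g$. The limit is fixed by $\Psi_t$, which is the soliton equation with vector field $X$.

For optimality, take the initial potential from Proposition \ref{local} {\it iii}). Then $g_\infty=g$, and $e^{\gamma t}(\rho_t^*\omega(t)-\omega)$ converges uniformly to $\ddb\zeta\ne0$. Since $g_\phi^T=g_\phi-g_\phi(\xi,\cdot)\otimes g_\phi(\xi,\cdot)$ is a polynomial expression in $g_\phi$, the lower bound for the Sasaki metrics follows.
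\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Any metric in the class may serve as the reference metric. Part {\it i}) is then the case $X=0$, $\kappa=2n+2$. For {\it ii}), Futaki, Ono and Wang \cite{FOW} proved that a compact toric Sasaki manifold whose basic first Chern class is a positive multiple of $[d\eta]_B$ has a Sasaki-Ricci soliton in its class. For {\it iii}), the soliton induces a regular Sasaki structure on the unit circle bundle of $K_M$. Its basic functions are the functions on $M$, and its Sasaki-Ricci flow is the K\"ahler-Ricci flow of $M$.
\end{proof}

We end with two remarks. First, the exponent can be read off whenever the basic spectrum is known. On the round sphere $S^{2n+1}$ the basic eigenvalues of $-\Delta$ are $2k(k+n)$ and $\kappa=2n+2$, so $\gamma=2n+6$.

Second, our estimates also give a converse to Theorem \ref{main}. Let $\omega$ be arbitrary. Suppose that for one solution of the flow there are $t_i\to\infty$ and $\sigma_i\in G$ such that the forms $\sigma_i^*\omega(t_i)$ are uniformly equivalent to $\omega$. By Proposition \ref{regularity} a subsequence converges smoothly. The limit minimizes $H$ by Theorem \ref{comparison}, so it is a soliton by \eqref{mono}. Thus such a bound, along one sequence of times for one solution, already forces every solution in the class to converge as in Theorem \ref{main}.

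\end{document}
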